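\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,times}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Imt}{Im}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\title{A Converse to Kirchhoff's Rule for Quantum Wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
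Kostrykin and Schrader proved that the on-shell S-matrix of every finite quantum wire
is unitary. We determine how far this property characterizes quantum wires. We
consider $n\times n$ matrix functions $S(k)$ of the momentum which have bounded
Wigner--Smith delay and whose Fourier transform has locally finite support. No
algebraic form is assumed. For $n=1$ such a function is the S-matrix of a finite
quantum wire if and only if it is unitary, causal and satisfies $S(-k)=S(k)^\dagger$.
For arbitrary $n$ these three conditions imply that $(\det S)S$ is the S-matrix of a
finite quantum wire, so all transmission and reflection probabilities of $S$ are
reproduced exactly. The function $S$ itself is an S-matrix if and only if a fourth,
linear condition holds. Examples show that the bound on the delay cannot be dropped,
even for $n=1$, and that the fourth condition cannot be dropped for $n\ge3$. The same
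examples give negative answers to two questions of Grinshpan,
Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman on rational inner functions.
\end{abstract}

\section{Introduction}

Networks of thin conductors, microwave cables or optical fibres are commonly modelled
by the Laplace operator on a metric graph (see e.g.\ \cite{BK,Kurasov}). If the graph
has $n$ open ends, an experiment performed from the outside measures an $n\times n$
matrix $S(k)$ of reflection and transmission amplitudes, which depends on the momentum
$k=\sqrt E$. Anyone who wants to build a device from such networks has to know which
functions $S(k)$ can occur.

The basic restriction is due to Kostrykin and Schrader \cite[Theorem 3.3]{KS}: for
every finite graph and all self-adjoint boundary conditions $S(k)$ is unitary at every
positive energy. They call this the quantum Kirchhoff rule. At one fixed energy there
is no other restriction \cite{KS2}. Much subsequent work concerns the recovery of a
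graph from a function already known to be its S-matrix
\cite{KurasovStenberg,KS3,Kurasov}. For star graphs carrying a potential the
scattering data have been characterized \cite{AW}. For finite graphs without
potentials we know of no description of the possible S-matrices by intrinsic
properties.

If one treats the phases $e^{ika_j}$ of the internal lines as independent variables,
the question becomes one of multivariable network synthesis (see the survey
\cite{Basu}). Every rational inner function of two variables has a finite unitary
realization \cite{Kummert}. In three or more variables this fails, and the realizable
functions are those in the Schur--Agler class \cite{Agler,Knese,BKV}. The result
closest to ours is due to Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman
\cite{GKVW}. They show that a \emph{scalar} rational inner function which is regular on
the torus enters this class after multiplication by a suitable monomial. In our
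language, if a scalar $S$ is known to be the restriction of such a function, then
$e^{ikM}S(k)$ is realizable for some large $M$. They ask whether regularity is needed
and whether the result extends to matrices.

In this article we prove a converse to Kirchhoff's rule. We assume that the delay
$-iS^\dagger\,dS/dk$ is bounded and that the Fourier transform of $S$ has locally
finite support. For the wave equation the latter means that a sharp pulse produces a
discrete train of echoes. Within this class our main result, Theorem \ref{main}, gives
necessary and sufficient conditions for $S$ to be the S-matrix of a finite quantum
wire. For one open end the conditions are unitarity, causality and the symmetry
$S(-k)=S(k)^\dagger$. For any number of open ends these three conditions suffice up to
the scalar phase $\det S$, and one further linear condition decides whether the phase
can be omitted. In comparison with \cite{GKVW}, rationality is not assumed, no extra
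delay $M$ is needed, and matrices are covered. The obstruction from three variables
disappears because the lengths of the internal lines are chosen by the construction.
We also show that there are true obstructions beyond unitarity and causality. Our
examples answer both questions of \cite{GKVW} in the negative, which to our knowledge
is new.

Several ingredients have a history. The passage from a kernel identity to a unitary
matrix is the lurking isometry argument of \cite{Agler,Knese}. That discreteness
forces rationality is a theme in the theory of Fourier quasicrystals
\cite{OU,Goncalves,AlonKummer}, and the scalar case of our Theorem \ref{rational} is
essentially contained in Gon\c{c}alves' work \cite[Theorem 5]{Goncalves}. Our use of a
B\'ezoutian is analogous to Kummer's construction of determinantal representations
\cite{Kummer}, and order units of the kind used in Section 3 are familiar from real
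algebra \cite{BSS}. Sums of squares were used as obstructions to determinantal
representations in \cite{KPV}.

The plan is as follows. Section 2 relates realizability to a version of Kirchhoff's
rule involving two energies. Section 3 contains the main theorem and two applications,
and Section 4 the counterexamples. In Section 5 we list what remains open. The
rationality theorem is proved in Appendix A.

\section{Kirchhoff's Rule at Two Energies}

We use the setting of \cite{KS}. A finite quantum wire consists of $n$ half lines, of
$m\ge0$ intervals $[0,a_i]$, and of a boundary condition
$A\underline\psi+B\underline\psi'=0$ on the $n+2m$ boundary values and inward
derivatives. Here $(A,B)$ has maximal rank and $AB^\dagger$ is self-adjoint. We write
$e_t(k)=e^{ikt}$ and set
\[
U(k)=-(A+ikB)^{-1}(A-ikB),\qquad
D=\begin{pmatrix}0&\Delta\\ \Delta&0\end{pmatrix},\qquad
\Delta=\diag(e_{a_1},\dots,e_{a_m}).
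\]
The matrix $U(k)$ is unitary for real $k\ne0$. The S-matrix and the amplitudes $x$ of
the waves entering the internal lines solve $\binom{S}{x}=U\binom{\1}{Dx}$, see the
proof of \cite[Theorem 3.3]{KS}. In block notation this gives
\begin{equation}\label{S}
S=U_{11}+FDU_{21},\qquad F=U_{12}(\1-DU_{22})^{-1},
\end{equation}
or equivalently
\begin{equation}\label{row}
(\1,\,FD)\,U=(S,\,F).
\end{equation}
The inverse in \eqref{S} exists outside a discrete set, and we use \eqref{S} to define
$S$ and $F$ as meromorphic functions of $k\in\C$. A continuous matrix function on $\R$
is called \emph{realizable} if it is given by \eqref{S} for some finite quantum wire.

The boundary condition is \emph{scale invariant} if $U$ is constant. Since
$U(-k)=U(k)^{-1}$, the matrix $U$ is then Hermitian and unitary. Every Hermitian
unitary $U$ occurs, with $A=\1-U$ and $B=\1+U$.

By an \emph{exponential polynomial} we mean a finite sum $\sum f_te_t$ with real
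frequencies $t$ and constant scalar, vector or matrix coefficients. We will use Ritt's
theorem \cite{Ritt}: if a quotient of two exponential polynomials is entire, then it
is an exponential polynomial.

\begin{lem}\label{scale}
Let $S$ be realizable. If $S$ is almost periodic, or if its entries are quotients of
exponential polynomials, then $S$ is realizable with a scale invariant boundary
condition.
\end{lem}

Proof: The rational function $U(k)$ is bounded on $\R$, so it has a limit $U_\infty$
at infinity. This limit is unitary and equal to its inverse, hence Hermitian. In both
cases of the lemma there are $k_\nu\to\infty$ such that $e_{a_i}(k_\nu)\to1$ for all
$i$ and $S(k+k_\nu)\to S(k)$ for all real $k$ outside a discrete set. Evaluating
\eqref{S} at $k+k_\nu$ and passing to the limit we obtain \eqref{S} with
$U=U_\infty$. \qed

\medskip
Let $F_1,\dots,F_{2m}$ be the columns of $F$. They are labelled by the ends of the
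internal lines, and we let $a_j$ denote the length of the line with end $j$.

\begin{lem}\label{two}
For a scale invariant boundary condition and all $k,k'\in\C$ away from the poles
\begin{equation}\label{K}
\1-S(k)S(k')^\dagger=\sum_j\bigl(1-e^{ia_j(k-\bar k')}\bigr)F_j(k)F_j(k')^\dagger .
\end{equation}
Moreover $S(-k)=S(k)^{-1}$ and $F(-k)=S(k)^{-1}F(k)D(k)$.
\end{lem}

Proof: To get \eqref{K}, multiply \eqref{row} at $k$ by the adjoint of \eqref{row} at
$k'$ and use $UU^\dagger=\1$. Next, $U^2=\1$ turns \eqref{row} into
$(\1,S^{-1}F)U=(S^{-1},S^{-1}FD)$. Since $D(-k)=D(k)^{-1}$, this says that the pair
$S^{-1}$, $S^{-1}FD$ solves \eqref{row} at $-k$. That solution is unique. \qed

\medskip
For real $k=k'$ the identity \eqref{K} is Kirchhoff's rule. Unlike the latter it has
an immediate converse.

\begin{lem}\label{lurk}
Let $S$ be continuous and unitary on $\R$ with $S(-k)=S(k)^\dagger$. Suppose that
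\eqref{K} holds for real $k,k'$ with some $\C^n$-valued functions $F_1,\dots,F_m$ and
some $a_1,\dots,a_m>0$. Then $S$ is realizable with a scale invariant boundary
condition and internal lines of lengths $a_1,\dots,a_m$.
\end{lem}

Proof: Put $F=(F_1,\dots,F_m)$ and $G(k)=S(k)F(-k)\Delta(k)^{-1}$. Write \eqref{K} at
$(-k,-k')$ and multiply by $S(k)$ from the left and by $S(k')^\dagger$ from the right.
The result is \eqref{K} with $G$ in place of $F$. With $\Phi=(F,G)/\sqrt2$ the
functions $u=(\1,\Phi D)$ and $w=(S,\Phi)$ therefore satisfy
\[
u(k)u(k')^\dagger=w(k)w(k')^\dagger .
\]
The definition of $G$ also gives $w(k)=S(k)u(-k)$, and hence $u(k)=S(k)w(-k)$. Thus
the rows of all $u(k)$ span the same space as the rows of all $w(k)$, and on this
space there is an isometry $U$ with $u(k)U=w(k)$. It is an involution, because
$w(k)U=S(k)u(-k)U=S(k)w(-k)=u(k)$. Extended by the identity on the orthogonal
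complement, $U$ becomes a Hermitian unitary matrix for which $(S,\Phi)$ solves
\eqref{row}. \qed

\section{Quantum Wires with Prescribed S-matrix}

For a bounded function $f(k)=\int e^{ikt}\check f(t)\,dt$ on $\R$ let $\spec f$, the
\emph{spectrum} of $f$, be the support of the distribution $\check f$. We have
$\spec f\subset[0,\infty)$ iff $f$ extends to a bounded analytic function in the upper
half plane. We call $f$ a \emph{pulse train} if $\spec f$ meets every bounded interval
in a finite set. A pulse train with bounded spectrum is an exponential polynomial.
Convolution with a Fej\'er kernel therefore shows that a Lipschitz pulse train is
almost periodic.

Let $\cW_+$ be the algebra of pulse trains $f=\sum_{t\ge0}f_te_t$ with
$\|f\|=\sum|f_t|<\infty$. We use the same symbol for vector and matrix valued
functions, and the same norm for series with negative frequencies. Two simple facts
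will be needed. First, a quotient $f$ of exponential polynomials which is bounded in
the upper half plane is a pulse train. Indeed, for large $y$ the geometric series shows
that $f(\cdot+iy)$ is one, and the two Fourier transforms differ by the factor
$e^{-ty}$. Secondly, if a scalar exponential polynomial $p$ is bounded away from zero
in the closed upper half plane, then $1/p\in\cW_+$. Here the series converges
absolutely because $1/p$ is the restriction of a smooth function on a torus to a dense
line.

From now on $S$ is an $n\times n$ Lipschitz pulse train. For unitary $S$ the Lipschitz
property says that the Wigner--Smith delay $-iS^\dagger\,dS/dk$ is bounded. We consider
the following conditions.
\begin{itemize}
\item[(U)] $S(k)$ is unitary for all $k\in\R$ (Kirchhoff's rule).
\item[(H)] $S(-k)=S(k)^\dagger$ for all $k\in\R$.
\item[(C)] $\spec S\subset[0,\infty)$ (causality).
\end{itemize}

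\begin{theo}\label{rational}
Assume {\rm(U)} and {\rm(C)}. Then there are $L\ge0$ and a scalar exponential
polynomial $p$ with $\spec p\subset[0,L]$ and $1/p\in\cW_+$ such that
\[
b:=\det S=\tilde p/p,\qquad\text{where}\quad\tilde p=e_L\bar p,
\]
and such that $Q=pS$ is an exponential polynomial with spectrum in $[0,L]$. In
particular $S\in\cW_+$.
\end{theo}

The proof is given in Appendix A. We call a pair $(F,a)$ a \emph{mode} of $S$ if $a>0$
and $F\in\cW_+$ is a $\C^n$-valued function with
$\spec(S^\dagger F)\subset(-\infty,-a]$. The fourth condition is
\begin{itemize}
\item[(M)] There are finitely many modes $(F_j,a_j)$ of $S$ and signs
$\varepsilon_j=\pm1$ such that for all $k,k'\in\R$
\[
\1-S(k)S(k')^\dagger=\sum_j\varepsilon_j\bigl(1-e^{ia_j(k-k')}\bigr)F_j(k)F_j(k')^\dagger .
\]
\end{itemize}
Since the signs are arbitrary, (M) involves no positivity. It only asks that one
kernel lie in the real linear span of certain others. Our main result is

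\begin{theo}\label{main}
Let $S$ be an $n\times n$ Lipschitz pulse train.
\begin{itemize}
\item[(i)] $S$ is the S-matrix of a finite quantum wire iff {\rm(U)}, {\rm(H)},
{\rm(C)} and {\rm(M)} hold.
\item[(ii)] For $n=1$, $S$ is the S-matrix of a finite quantum wire iff {\rm(U)},
{\rm(H)} and {\rm(C)} hold.
\item[(iii)] For every $n$, if {\rm(U)}, {\rm(H)} and {\rm(C)} hold, then $(\det S)S$
is the S-matrix of a finite quantum wire.
\end{itemize}
In each case the boundary condition can be chosen to be scale invariant.
\end{theo}

We begin with the necessity of the conditions. Let $S$ be realizable. By Lemma
\ref{scale} we may take $U$ constant, and Lemma \ref{two} gives (U) and (H). For
$\Imt k>0$ the inverse in \eqref{S} exists and \eqref{K} shows that $S(k)$ is a
contraction. This gives (C), so Theorem \ref{rational} applies. Now put $k'=k$ in
\eqref{K} and multiply by $|p(k)|^2$. For $\Imt k\ne0$ the coefficients
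$1-e^{-2a_j\Imt k}$ are nonzero and have one sign. Since $pS$ is entire, $pF_j$ has no
pole off the real axis. Dividing \eqref{K} by $2\Imt k$ and letting $\Imt k\to0$ we
find $\sum_ja_jF_jF_j^\dagger=-i(dS/dk)S^\dagger$ on $\R$, so there is no real pole
either. By Ritt's theorem $pF_j$ is an exponential polynomial. Its frequencies are
nonnegative because $F$ stays bounded as $\Imt k\to+\infty$. Hence $F_j\in\cW_+$. By
the last relation of Lemma \ref{two}, $e_{a_j}S^\dagger F_j$ is a column of $F(-k)$ and
has spectrum in $(-\infty,0]$. Thus the $(F_j,a_j)$ are modes and \eqref{K} implies
(M).

\medskip
For the sufficiency we have to remove the negative signs from (M). We assume (U) and
(C) and take $p$, $L$, $Q$ from Theorem \ref{rational}. If $L=0$, then $S$ is constant
and \eqref{K} holds with an empty sum. So let $L>0$.

On $L^2(\R)$ and $L^2(\R;\C^n)$ let $\chi_I$ be the orthogonal projection onto the
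functions with spectrum in the interval $I$, and let $\chi_+=\chi_{[0,\infty)}$.
Bounded functions act by multiplication, so that $e_s\chi_Ie_{-s}=\chi_{I+s}$. By (U)
and (C)
\[
\Pi=\chi_+-S\chi_+S^\dagger
\]
is an orthogonal projection with $\Pi\chi_+=\Pi$ and $\Pi S\chi_+=0$. The integral
kernels of $\chi_{[0,a]}$ and of $\Pi=[\chi_+,S]S^\dagger$ are
\[
\frac{i}{2\pi}\,\frac{1-e^{ia(k-k')}}{k-k'}\qquad\text{and}\qquad
\frac{i}{2\pi}\,\frac{\1-S(k)S(k')^\dagger}{k-k'} .
\]
The second formula follows from the first, since $[\chi_+,e_t]=\chi_{[0,t]}e_t$ and
$S\in\cW_+$. So the identity in (M) is equivalent to
\begin{equation}\label{signed}
\Pi=\sum_j\varepsilon_jF_j\chi_{[0,a_j]}F_j^\dagger .
\end{equation}
Let $\cC$ be the convex cone of all finite sums of operators $F\chi_{[0,a]}F^\dagger$
with $(F,a)$ a mode. We write $X\preceq Y$ if $Y-X\in\cC$. Our aim is to show that
\eqref{signed} implies $\Pi\in\cC$.

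Let $\cR$ be the space of all $\C^n$-valued $F\in\cW_+$ for which
$\spec(S^\dagger F)$ is bounded above. It contains the modes and the constants, and it
is stable under multiplication by $e_s$, $s\ge0$. For $F\in\cR$ both
\begin{equation}\label{poly}
pF=Q\,S^\dagger F\qquad\text{and}\qquad\tilde p\,S^\dagger F=e_LQ^\dagger F
\end{equation}
belong to $\cW_+$ and have spectrum bounded above, so they are exponential
polynomials. Since $1/\tilde p=e_{-L}/\bar p$, it follows that $S^\dagger F$ is a pulse
train. For a mode $(F,a)$ the first relation gives $\spec(pF)\subset[0,L-a]$, so
$a\le L$ unless $F=0$. For $F\in\cR$ and a bounded interval $I\subset[0,\infty)$ we set
\[
\mu(F,I)=\Pi F\chi_IF^\dagger\Pi,\qquad\nu(F)=\mu(F,[0,2L]).
\]

\begin{lem}\label{cut}
$\mu(F,I)\in\cC$.
\end{lem}

Proof: Write $H=S^\dagger F=\sum H_se_s$. The expression $\mu(F,I)$ is additive in $I$,
and $I$ contains only finitely many points $-s$ with $s\in\spec H$. Cutting $I$ at
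these points we may assume that $I=[u,u+a]$ and that every $s\in\spec H$ satisfies
$s\ge-u$ or $s\le-u-a$. Let $H_+$ be the finite sum of the terms with $s\ge-u$. Then
$\chi_+H\chi_I=H_+\chi_I$, and so $\Pi F\chi_I=(F-SH_+)\chi_I$. The function
$F_1=e_u(F-SH_+)$ belongs to $\cW_+$, and $S^\dagger F_1=e_u(H-H_+)$ has spectrum in
$(-\infty,-a]$. Thus $(F_1,a)$ is a mode and
$\mu(F,I)=F_1\chi_{[0,a]}F_1^\dagger$. \qed

\medskip
It follows that $\mu(F,I)\preceq\mu(F,I')$ for $I\subset I'$. If
$\delta_1,\dots,\delta_n$ is the standard basis of $\C^n$, then
$\Pi\chi_I\Pi=\sum_i\mu(\delta_i,I)$ also lies in $\cC$ and increases with $I$. Clearly
$\mu(e_sF,I)=\mu(F,I+s)$ for $s\ge0$. For $c_i\ge0$ and $F_i\in\cR$ we have
\begin{equation}\label{convex}
\mu\Bigl(\sum_ic_iF_i,I\Bigr)\preceq\Bigl(\sum_ic_i\Bigr)\sum_ic_i\,\mu(F_i,I),
\end{equation}
because the difference equals $\sum_{i<j}c_ic_j\,\mu(F_i-F_j,I)$. In particular, for a
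scalar exponential polynomial $g$ with spectrum in $[0,L]$,
\begin{equation}\label{short}
\mu(gF,[0,L])\preceq\|g\|^2\,\nu(F).
\end{equation}

\begin{lem}\label{divide}
There are a constant $C$ and numbers $\eta(T)\ge0$, tending to $0$ as $T\to\infty$,
such that
\[
\nu(gF)\preceq C\|g\|^2\,\nu(F),\qquad\nu(e_TF)\preceq\eta(T)\,\nu(F)
\]
for all $F\in\cR$, all $T\ge0$ and all scalar exponential polynomials $g$ with
spectrum in $[0,\infty)$.
\end{lem}

Proof: We divide $g$ by $\tilde p$ with remainder. The series
$g/\tilde p=e_{-L}g/\bar p$ has only finitely many nonnegative frequencies. Let $h$ be
the sum of these terms and $h_-$ the rest. Then
\[
\rho(g):=g-\tilde ph=\tilde ph_-
\]
is an exponential polynomial. The two expressions show that its spectrum lies in
$[0,L]$. Moreover $\|\rho(g)\|\le\|p\|\,\|1/p\|\,\|g\|$. For $g=e_T$ the norm
$\|h_-\|$ is a tail of the convergent series for $\|1/p\|$, so $\|\rho(e_T)\|\to0$.

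Since $\tilde p\,\1=S\,e_LQ^\dagger$ and $\spec(e_LQ^\dagger)\subset[0,L]$, we have
$\Pi\tilde p\chi_+=0$. Therefore $\mu(gF,I)=\mu(\rho(g)F,I)$. By \eqref{short}
\[
\nu(gF)=\mu(gF,[0,L])+\mu(e_LgF,[0,L])\preceq
\bigl(\|\rho(g)\|^2+\|\rho(e_Lg)\|^2\bigr)\,\nu(F),
\]
which gives both claims. \qed

\begin{lem}\label{unit}
For every $F\in\cR$ there is a constant $C_F$ such that
$\nu(F)\preceq C_F\,\Pi\chi_{[0,T]}\Pi$ for all sufficiently large $T$.
\end{lem}

Proof: Choose a partial sum $r$ of the series $1/p$ such that $g=1-pr$ satisfies
$C\|g\|^2\le1/4$. Then $F=f+gF$, where $f=rpF$ is an exponential polynomial by
\eqref{poly}. From \eqref{convex} and Lemma \ref{divide} we get
\[
\nu(F)\preceq2\nu(f)+2\nu(gF)\preceq2\nu(f)+\tfrac12\nu(F).
\]
Since $\cC$ is a cone, this means $\nu(F)\preceq4\nu(f)$. Finally $f$ is a finite
linear combination of functions $e_s\delta_i$ with $s\ge0$, and
$\nu(e_s\delta_i)\preceq\Pi\chi_{[0,T]}\Pi$ for $T\ge s+2L$. Another application of
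\eqref{convex} gives the claim. \qed

\medskip
We can now complete the proof of part (i). For $T\ge0$ we have $\Pi e_TS\chi_+=0$,
hence $\Pi e_T\Pi=\Pi e_T\chi_+$, and hence
\[
\Pi\chi_{[T,\infty)}\Pi=\Pi e_T\,\Pi\,e_{-T}\Pi .
\]
Inserting \eqref{signed} for the middle factor $\Pi$ on the right we obtain
\begin{equation}\label{key}
\Pi=\Pi\chi_{[0,T]}\Pi+\sum_j\varepsilon_j\,\mu(e_TF_j,[0,a_j]).
\end{equation}
By Lemmas \ref{cut}--\ref{unit}, for large $T$,
\[
0\preceq\mu(e_TF_j,[0,a_j])\preceq\nu(e_TF_j)\preceq
\eta(T)\,C_{F_j}\,\Pi\chi_{[0,T]}\Pi .
\]
If $T$ is so large that also $\eta(T)\sum_jC_{F_j}\le1$, the first term in \eqref{key}
absorbs all terms with a negative sign. Thus $\Pi\in\cC$, which means that \eqref{K}
holds for real $k,k'$. Together with (H), Lemma \ref{lurk} now provides the wire. This
proves (i).

For the remaining parts we verify (M) by means of a B\'ezoutian.

\begin{lem}\label{bezout}
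Let $J_1,J_2$ be $n\times n$ exponential polynomials with spectra in $[0,L]$ such that
$J_1J_1^\dagger=J_2J_2^\dagger$ on $\R$. Then for $k,k'\in\R$
\[
J_1(k)J_1(k')^\dagger-J_2(k)J_2(k')^\dagger=
\sum_j\varepsilon_j\bigl(1-e^{ia_j(k-k')}\bigr)f_j(k)f_j(k')^\dagger
\]
with finitely many signs $\varepsilon_j$, numbers $a_j>0$ and $\C^n$-valued
exponential polynomials $f_j$ satisfying $\spec f_j\subset[0,L-a_j]$.
\end{lem}

Proof: The left hand side has the form $\sum_{s,t}X_{st}e^{isk-itk'}$ with
$X_{ts}=X_{st}^\dagger$. By assumption $\sum_{s-t=\tau}X_{st}=0$ for every $\tau$. Put
$a_{st}=L-\max(s,t)$. The function $e^{isk-itk'}e^{ia_{st}(k-k')}$ depends on $s,t$
only through $s-t$. Hence the left hand side equals
\[
\sum_{s,t}\bigl(1-e^{ia_{st}(k-k')}\bigr)X_{st}\,e^{isk-itk'} .
\]
The terms with $a_{st}=0$ vanish. For each $a>0$ the blocks $X_{st}$ with $a_{st}=a$,
completed by zero blocks, form a Hermitian matrix indexed by $s,t\in[0,L-a]$.
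Diagonalizing these matrices gives the claim. \qed

\medskip
If $\spec f\subset[0,L-a]$, then $\bar b\,f/p=e_{-L}f/\bar p$ has spectrum in
$(-\infty,-a]$. So $(f/p,a)$ is a mode of $b\,\1$. For $n=1$ we have $S=b$, and Lemma
\ref{bezout} with $J_1=p$, $J_2=Q$ yields (M). This proves (ii).

For arbitrary $n$ the function $bS$ is a Lipschitz pulse train which inherits (U), (H)
and (C) from $S$. By what was just said both $(f/p,a)$ and $(Sf/p,a)$ are modes of
$bS$. Now write
\[
\1-(bS)(k)(bS)(k')^\dagger=\bigl(\1-S(k)S(k')^\dagger\bigr)
+S(k)\bigl(1-b(k)\overline{b(k')}\bigr)S(k')^\dagger .
\]
Apply Lemma \ref{bezout} with $(J_1,J_2)=(p\1,Q)$ to the first term and with
$(J_1,J_2)=(p\1,\tilde p\1)$ to the second. This shows that $bS$ satisfies (M). Hence
(iii) follows from (i), and Theorem \ref{main} is proved. \qed

\begin{re}
Lemma \ref{cut} also shows that an extra delay never helps. Let $S$ be a Lipschitz
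pulse train with (U), (H) and (C), and let $e_MS$ be realizable for some $M\ge0$. The
projection belonging to $e_MS$ is $\Pi+S\chi_{[0,M]}S^\dagger$, and the modes of $e_MS$
lie in $\cR$. Multiplying \eqref{signed} for $e_MS$, with all signs positive, by $\Pi$
from both sides we get $\Pi\in\cC$. So $S$ is realizable. This links part (ii) with the
theorem of \cite{GKVW}.
\end{re}

As a first application we realize S-matrices given by a Jost matrix.

\begin{cor}
Let $J$ be an $n\times n$ exponential polynomial with spectrum in $[0,L]$. Suppose that
$\det J$ is bounded away from zero in the closed upper half plane and that
$J(k)J(k)^\dagger$ is even on $\R$. Then $S(k)=\pm e^{ikL}J(k)^{-1}J(-k)$ is
realizable.
\end{cor}

Proof: Since $J^{-1}\in\cW_+$, the function $S$ is a Lipschitz pulse train, and (U),
(H) and (C) are clear. If $\spec f\subset[0,L-a]$, then
$S^\dagger J^{-1}f=\pm e_{-L}J(-k)^{-1}f$ has spectrum in $(-\infty,-a]$, so
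$(J^{-1}f,a)$ is a mode. Lemma \ref{bezout} with $J_1=J$ and $J_2=JS$ gives (M). \qed

\medskip
The second application concerns wires without open ends. Kurasov and Sarnak
\cite{KurasovSarnak} obtained Fourier quasicrystals from the spectra of such graphs.
Conversely, every Fourier quasicrystal on $\R$ with unit masses is the zero set of an
exponential polynomial with simple real zeros \cite{OU}. In the symmetric, uniformly
discrete case we can pass from there back to a graph.

\begin{cor}
Let $h$ be a nonconstant exponential polynomial which is real on $\R$ and even or odd.
Suppose that its zeros are real, simple and uniformly separated. Then there is a
compact quantum wire with a scale invariant boundary condition for which $\lambda^2$ is
an eigenvalue whenever $h(\lambda)=0$, $\lambda\ne0$.
\end{cor}

Proof: Put $S=(h-ih')/(h+ih')$. By Hadamard's factorization $ih'/h$ has positive real
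part in the upper half plane, so $S$ is bounded there. Thus $S$ is a pulse train with
(U), (H) and (C). The function $h^2+h'^2$ is bounded away from zero on $\R$. Otherwise
some limit of translates of $h$ would have a multiple zero, which by Hurwitz' theorem
contradicts the separation. So $S$ is Lipschitz, and Theorem \ref{main} (ii) provides a
wire. Its boundary condition reads $\underline\psi\in\cX$,
$\underline\psi'\perp\cX$ with $\cX=\Ker(\1-U)$.

At $k=\lambda$ we have $S=-1$, so the scattering solution vanishes at the end point of
the external line. Its interior part then satisfies the scale invariant boundary
condition defined by $\cX_0=\{\xi:(0,\xi)\in\cX\}$. This part is not zero. For
otherwise $(1,0)\perp\cX$, the external line would decouple with a Dirichlet condition,
and $S$ would be constant. \qed

\section{Unitary Functions which are not S-matrices}

In this section we show that neither the Lipschitz property nor condition (M) can be
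omitted from Theorem \ref{main}. Both examples come from one construction.

Let $R(\theta)$, $\theta\in\R^3$, be an even, positive semidefinite $n\times n$
trigonometric polynomial. Choose rationally independent positive numbers
$\omega_1,\omega_2,\omega_3,N$ such that all frequencies of
$r(k)=R(k\omega)=\sum r_se_s$ satisfy $|s|<N$. We have $r_s=r_{-s}=r_s^\dagger$. Define
\begin{equation}\label{Y}
K=\sum_s\sgn(s)\,r_se_s,\qquad Y=K+i\cot(Nk/2)\,r,\qquad S_R=(\1+Y)^{-1}(\1-Y).
\end{equation}
On the real axis $Y$ is odd and skew-Hermitian. In the upper half plane
$Y=y_0+2\sum_{t>0}y_te_t$, where
\[
\sum_ty_te_t=r\sum_{l\in\Z}e_{lN}=\frac{2\pi}{N}\sum_{l\in\Z}r(k_l)\,\delta(k-k_l),
\qquad k_l=\frac{2\pi l}{N}.
\]
So $(Y+Y^\dagger)/2$ is the Poisson integral of a positive measure, and $S_R$ is a
contraction in the upper half plane. Its entries are quotients of exponential
polynomials. Hence $S_R$ is a real analytic pulse train satisfying (U), (H) and (C).

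\begin{theo}\label{sos}
Let $M\ge0$. Suppose that $e_MS_R$ satisfies \eqref{K} with finitely many $a_j>0$ and
vectors $F_j$ whose entries are quotients of exponential polynomials. Then $NR+MR^2$ is
a finite sum of terms $gg^\dagger$, where the $g$ are $\C^n$-valued trigonometric
polynomials on $\R^3$. In particular this conclusion holds if $e_MS_R$ is realizable.
\end{theo}

Proof: The last claim follows from the first by Lemmas \ref{scale} and \ref{two}. Put
$G_j=(\1+Y)F_j$ and $y=\Imt k$. Multiplying \eqref{K} at $k'=k$ by $\1+Y$ from the left
and by its adjoint from the right we find
\[
2(Y+Y^\dagger)+(1-e^{-2My})(\1-Y)(\1-Y)^\dagger=\sum_j(1-e^{-2a_jy})\,G_jG_j^\dagger .
\]
Therefore the $G_j$ have no poles off the real axis. Dividing by $2y$ and letting
$y\to0$ gives
\[
2i\,\frac{dY}{dk}+M(\1+YY^\dagger)=\sum_ja_jG_jG_j^\dagger\qquad\text{on }\R .
\]
The left hand side has poles of order at most two, located at the points $k_l$. Thus
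$g_j=\sqrt{a_j}\,\sin(Nk/2)\,G_j$ is entire, and by Ritt's theorem it is an exponential
polynomial. Multiplying by $\sin^2(Nk/2)$ and letting $k\to k_l$ we obtain
\begin{equation}\label{comb}
Nr(k_l)+Mr(k_l)^2=\sum_jg_j(k_l)g_j(k_l)^\dagger,\qquad l\in\Z .
\end{equation}
The functions $l\mapsto e_t(k_l)$, $t\in\R/N\Z$, are linearly independent, and the
$\omega_i$ generate a subgroup $\Omega\cong\Z^3$ of $\R/N\Z$. Sort the frequencies of
$g_j$ by cosets of $\Omega$, so that $g_j(k_l)=\sum_ce_c(k_l)\,g_{jc}(k_l\omega)$ with
trigonometric polynomials $g_{jc}$ and with $c$ running over representatives of
distinct cosets. Comparing in \eqref{comb} the coefficients of all $t\in\Omega$ gives
$NR+MR^2=\sum_{j,c}g_{jc}g_{jc}^\dagger$. \qed

\begin{ex}\label{motzkin}
$(n=1)$ The Motzkin form
$\mathsf m=x_1^4x_2^2+x_1^2x_2^4+x_3^6-3x_1^2x_2^2x_3^2$ is nonnegative, but it is not a
sum of squares of real polynomials \cite{Motzkin}. Take
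$R=\mathsf m(\sin\theta_1,\sin\theta_2,\sin\theta_3)$. If $NR+MR^2$ were a sum of terms
$|g|^2$, then its lowest order Taylor term at $\theta=0$, namely $N\mathsf m(\theta)$,
would be a sum of squares. Hence no $e_MS_R$ with $M\ge0$ is realizable. So part (ii)
of Theorem \ref{main} fails without the Lipschitz property, even for real analytic
quotients of exponential polynomials.
\end{ex}

\begin{ex}\label{koszul}
$(n=3)$ Let $v(\theta)$ be the vector with components $v_i=2+\cos\theta_i$, and let
\[
Rx=(v\cdot v)\,x-(v\cdot x)\,v+i\,v\times x,\qquad x\in\C^3,
\]
where the dot product is bilinear. Then $Rv=0$, and on $v^\perp$ the eigenvalues of $R$
are $|v|^2\pm|v|$. They are positive since $|v|\ge\sqrt3$.

We claim that $S_R$ is Lipschitz. Regard $\theta$ and $\varphi=Nk/2$ as independent
real variables. Let $P(\theta)$ be the orthogonal projection onto $v^\perp$ and put
$Z=\sin\varphi\,P+\1-P$. Then
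\[
V:=(\1+Y)Z=(\1+K)Z+i\cos\varphi\,R
\]
is real analytic and periodic. If $\sin\varphi\ne0$, it is invertible because $Y$ is
skew-Hermitian. If $\sin\varphi=0$ and $Vx=0$, then $(\1-P)(\1+K)(\1-P)x=0$. Since $K$
is skew-Hermitian this gives $(\1-P)x=0$, hence $Rx=0$ and $x=0$. Thus
$S_R=2ZV^{-1}-\1$ is the restriction of a real analytic function on a torus, which
proves the claim.

Now suppose that $NR+MR^2=\sum gg^\dagger$. From $Rv=0$ we get $v\cdot g=0$ for every
$g$. By analytic continuation
\[
NR(\theta)+MR(\theta)^2=\sum g(\theta)g(\bar\theta)^\dagger,\qquad
v(\theta)\cdot g(\theta)=0,\qquad\theta\in\C^3 .
\]
Choose $\theta^0\in\C^3$ with $\cos\theta_i^0=-2$, so that $v(\theta^0)=0$ and
$\sin\theta_i^0\ne0$. Differentiating $v\cdot g=0$ with respect to each $\theta_i$
gives $g(\theta^0)=0$. The same holds at the complex conjugate point. So $NR+MR^2$
vanishes to second order at $\theta^0$. This is false, because it contains the term
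$iN\,v\times x$, which vanishes only to first order.

Hence no $e_MS_R$ with $M\ge0$ is realizable, although $S_R$ is a Lipschitz pulse train
with (U), (H) and (C). So (M) does not follow from the other conditions, and the phase
in part (iii) of Theorem \ref{main} cannot be omitted or replaced by a pure delay.
Replacing $R$ by $R\oplus0$ gives such examples for all $n\ge3$.
\end{ex}

We turn to the two questions posed at the end of \cite{GKVW}. A rational matrix
function is \emph{inner} on the polydisk if it is analytic there and unitary at its
regular points on the torus. By \cite{Knese,BKV} such a function belongs to the
Schur--Agler class iff it has the form \eqref{S}, where $U$ is a constant finite unitary
matrix and $D$ is a diagonal matrix whose diagonal entries are among the variables.

\begin{cor}
On the polydisk in $\C^4$ there are a scalar rational inner function, and a $3\times3$
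rational inner function regular on the whole torus, none of whose monomial multiples
belongs to the Schur--Agler class.
\end{cor}

Proof: Choose rationally independent $\gamma_1,\dots,\gamma_4>0$. In Examples
\ref{motzkin} and \ref{koszul} take
\[
\omega_1=\gamma_1,\quad\omega_2=7(\gamma_1+\gamma_2),\quad
\omega_3=7^2(\gamma_1+\gamma_2+\gamma_3),\quad
N=7^3(\gamma_1+\gamma_2+\gamma_3+\gamma_4).
\]
Then \eqref{Y} defines $Y$ and $S_R$ as rational functions of $z_i=e_{\gamma_i}$. In
both examples $R$ has degree at most $6$ in each $\theta_i$. Therefore every frequency
of $r\sum_le_{lN}$ is an integer combination of the $\gamma_i$ whose coefficients are
all $\ge0$ or all $\le0$. On the $4$-torus this series represents a positive measure,
namely $R$ times the Haar measure of a subgroup. By the sign property its Poisson
integral in the polydisk is $(Y+Y^\dagger)/2$. So $S_R(z)$ is rational inner. In
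Example \ref{koszul} it was shown to be analytic at every point of the torus.

Suppose that some $z^\alpha S_R(z)$ belongs to the Schur--Agler class, and restrict its
representation \eqref{S} to $z_i=e_{\gamma_i}(k)$. The proof of \eqref{K} used only the
unitarity of $U$ and applies equally to diagonal $D$. Thus the hypothesis of Theorem
\ref{sos} holds with $M=\alpha\cdot\gamma$. This contradicts what we found in the two
examples. \qed

\section{Conclusions and Outlook}

Among pulse trains with bounded delay the S-matrices of finite quantum wires are now
characterized. With one open end Kirchhoff's rule, causality and the symmetry (H) are
the only restrictions. With any number of open ends they remain sufficient for
reproducing all the probabilities $|S_{ij}(k)|^2$. For the amplitudes themselves there
is a further restriction, which in Example \ref{koszul} comes from a complex point of
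the frequency torus.

Several questions are not settled here. We have not decided whether (M) is automatic
for $n=2$. Wires with arbitrarily narrow resonances have unbounded delay and lie
outside Theorem \ref{main}. Example \ref{motzkin} shows that a description of their
S-matrices has to take sums of squares into account. S-matrices which are not pulse
trains, such as that of a $\delta$-potential, are not covered either. Finally, our
construction gives a graph with one vertex and finitely many loops, and we make no
claim about their number or total length.

\section*{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

Here we prove Theorem \ref{rational}. Sums of two locally finite subsets of
$[0,\infty)$ are locally finite. Hence $b=\det S$ is a Lipschitz pulse train with
$|b|=1$ and $\spec b\subset[0,\infty)$. Let $\Lambda>0$ be a Lipschitz constant for
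$b$.

In the first step we show that $b$ is a quotient of exponential polynomials. We use a
counting argument of the kind which gives the Ore condition for group rings of amenable
groups. Fix $\ell>\Lambda+1$ and let $t_1,\dots,t_r$ be the points of $\spec b$ in
$[0,3\ell)$. Let $\Sigma_N\subset\R/\ell\Z$ be the set of classes of sums of at most
$N$ of these numbers, repetitions and the empty sum being allowed. Since
$1\le|\Sigma_N|\le(N+1)^r$, there is an $N$ with $|\Sigma_{N+1}|<2|\Sigma_N|$.

Consider the exponential polynomials $q$ whose frequencies lie in $[0,2\ell)$ and have
their classes in $\Sigma_N$. They form a space of dimension $2|\Sigma_N|$. The
frequencies of $qb$ in $[2\ell,3\ell)$ have their classes in $\Sigma_{N+1}$, so their
absence amounts to at most $|\Sigma_{N+1}|$ linear conditions. Hence there are $q\ne0$
and an exponential polynomial $u$ with spectrum in $[0,2\ell)$ such that
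$\spec(qb-u)\subset[3\ell,\infty)$.

Let $\phi\ne0$ be a Schwartz function with spectrum in $[0,1]$ and put
$g=\phi\,(q-\bar bu)$. Both $g$ and $bg$ belong to the Sobolev space $W^{1,2}(\R)$. We
have $\spec g\subset(-\infty,2\ell+1]$ and $\spec(bg)\subset[3\ell,\infty)$. By
Plancherel's theorem
\[
3\ell\,\|g\|_2^2\le\langle bg,-i(bg)'\rangle
=\langle g,-i\bar bb'g\rangle+\langle g,-ig'\rangle
\le(\Lambda+2\ell+1)\,\|g\|_2^2 .
\]
Thus $g=0$. Since the zeros of $\phi$ are isolated, $b=u/q$.

In the second step we study the reduced denominator. The frequencies of $u$ and $q$
lie in a group with a finite basis $\omega_1,\dots,\omega_d$. The exponential
polynomials with frequencies in this group form the ring of Laurent polynomials in
$e_{\omega_1},\dots,e_{\omega_d}$. It has unique factorization and its units are the
monomials. Write $b=p_1/p$ with coprime $p_1$ and $p$, where the lowest frequency of
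$p$ is $0$. Let $\mathsf p_1$ and $\mathsf p$ be the trigonometric polynomials on
$\C^d$ with $p_1(k)=\mathsf p_1(k\omega)$ and $p(k)=\mathsf p(k\omega)$. We claim that
\begin{equation}\label{nozero}
\mathsf p(\theta+k\omega)\ne0\qquad\text{for }\theta\in\R^d,\ \Imt k\ge0 .
\end{equation}

The derivative $b'$ has spectrum in $[0,\infty)$, so it is bounded by $\Lambda$ in the
upper half plane. Hence $|b|\ge1/2$ for $0\le\Imt k\le\kappa:=1/(2\Lambda)$. The
identity $b(k)\overline{b(\bar k)}=1$ now gives $|b|\le2$ for $\Imt k\ge-\kappa$. The
line $\R\omega$ is dense in the torus, and therefore
\begin{equation}\label{dom}
|\mathsf p_1(\theta+k\omega)|\le2\,|\mathsf p(\theta+k\omega)|
\qquad\text{for }\theta\in\R^d,\ \Imt k\ge-\kappa .
\end{equation}
Suppose that \eqref{nozero} fails at $(\theta^0,k_0)$. By \eqref{dom} this point is a
zero of $\mathsf p_1$ as well. Write nearby points of $\C^d$ as
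$\theta^0+\xi+k\omega$ with $\xi$ in the complexification of $\omega^\perp$. Neither
$\mathsf p$ nor $\mathsf p_1$ vanishes identically for $\xi=0$, so near $(0,k_0)$ both
are, up to nonvanishing factors, Weierstrass polynomials in $k$. Their resultant is an
analytic function of $\xi$. It does not vanish identically, because the common zeros of
coprime Laurent polynomials have codimension at least two. Hence it is nonzero at some
arbitrarily small real $\xi$. For this $\xi$ there is a $k$ close to $k_0$ at which
$\mathsf p$ vanishes and $\mathsf p_1$ does not. This contradicts \eqref{dom} and
proves \eqref{nozero}.

By \eqref{nozero} and the compactness of the torus, $p$ is bounded away from zero on
every strip $0\le\Imt k\le y$. For $\Imt k\to+\infty$ it tends uniformly to its nonzero
constant term. Hence $1/p\in\cW_+$.

Finally, $|b|=1$ means $p_1\bar p_1=p\bar p$. Since $p_1$ and $p$ are coprime, $p_1$
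and $\bar p$ divide each other. So $p_1=c\,e_L\bar p$ with $|c|=1$ and $L\in\R$. After
multiplying $p$ and $p_1$ by a constant we may assume $c=1$. Since $p_1=pb$ has spectrum
in $[0,\infty)$, we get $\spec p\subset[0,L]$. The adjugate $\adj S=bS^\dagger$ is a
polynomial in the entries of $S$ and has spectrum in $[0,\infty)$. Therefore
\[
Q=pS=\tilde p\,(\adj S)^\dagger
\]
is a pulse train with spectrum in $[0,L]$, hence an exponential polynomial. This
completes the proof of Theorem \ref{rational}. \qed

\end{document}
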